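\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NF}{\mathsf{NF}}
\newcommand{\NFC}{\mathsf{NFC}}
\newcommand{\iNF}{\mathsf{iNF}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\rE}{\mathrel{E}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\ad}[1]{\par\smallskip\noindent\emph{Ad #1.}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The Existence Property and the Failure of Excluded Middle\\
in Intuitionistic New Foundations}
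\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Quine's set theory $\NF$, taken with intuitionistic logic, has
the disjunction and existence properties, and that it is consistent with the
negation of the law of excluded middle. The models are obtained from
Holmes and Wilshaw's classical ones by gluing along maps of truth values that
preserve finite meets but not arbitrary joins.

It follows that excluded middle is unprovable already for stratified
sentences, that Markov's principle is unprovable, and that the usual negative
translation does not interpret classical $\NF$ in its intuitionistic version.
\end{abstract}

\tableofcontents

\section{Introduction}

New Foundations was introduced by Quine~\cite{quine} as a one-sorted version of
the theory of types. It has only two kinds of axioms:
\begin{itemize}
\item extensionality, and
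\item comprehension for \emph{stratified} formulas, that is, formulas whose
variables can be given integer types such that $x$ and $y$ have the same type
in $x=y$, and consecutive types in $x\in y$.
\end{itemize}
Neither of them refers to classical logic, and the same axioms over
intuitionistic logic form a theory $\iNF$, which has been studied by
Dzierzgowski~\cite{dz}, Forster~\cite{notes} and Beeson~\cite{beeson}. Whether
this theory is in any sense constructive is far from evident. The axioms of
$\NF$ are known to have unexpected consequences, such as the negation of the
axiom of choice~\cite{specker}, and excluded middle might have been among them.
Beeson's recent list of open problems~\cite[Section~1]{beeson} contains the
question:
\begin{quote}
Can one point to any specific instance of the law of the excluded middle that
is not provable in $\iNF$?
\end{quote}
The same list asks about double negation interpretations of $\NF$ in $\iNF$.

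The closest earlier result is due to Dzierzgowski~\cite{dz}, who constructed
Kripke models of $\iNF$ in which excluded middle fails for certain
\emph{unstratified} sentences. This leaves open the case of the formulas from
which the theory forms its sets. For those, excluded middle is equivalent to the
single sentence
\[
\EM\quad\equiv\quad\forall x\,(\exists y\;y\in x\;\vee\;\neg\exists y\;y\in x),
\]
as one sees by taking $x=\{y:\varphi\}$. We know of no earlier model of $\iNF$
in which $\EM$ fails. \emph{The purpose of this article is to construct such
models.}

We prove two theorems. Their hypotheses concern classical $\NF$ only, and are
supplied by the work of Holmes and Wilshaw~\cite{hw}; see
Section~\ref{sec:conv}, where $\NF^+$ is defined.

\begin{maintheorem}\label{thm:A}
Assume that $\NF$ has an $\omega$-model. Let $T$ be $\iNF$, or a consistent
extension of $\iNF$ by a recursively enumerable set of negated sentences. The
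following hold for all sentences of the indicated forms, stratified or not.
\begin{enumerate}
\item If $T\vdash\varphi\vee\psi$, then $T\vdash\varphi$ or $T\vdash\psi$.
\item If $T\vdash\exists x\,\varphi(x)$, then $T\vdash\varphi(\{y:\psi(y)\})$
for a stratified formula $\psi$ without parameters.
\item If $T\vdash\exists n\,(\Nat(n)\wedge\varphi(n))$, then
$T\vdash\varphi(\overline k)$ for a numeral $\overline k$.
\end{enumerate}
Furthermore:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\iNF$ proves neither $\Con(\NF)\vee\neg\Con(\NF)$ nor Markov's
principle.
\item Every propositional formula which is not intuitionistically valid has a
substitution instance by stratified sentences which $\iNF$ does not prove.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
If $\NF^+$ is consistent, then so is $\iNF+\neg\EM$. In particular, $\iNF$ does
not prove the G\"odel--Gentzen translation of extensionality.
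\end{maintheorem}

A small example shows where the difficulty lies. Suppose that we want to put a
new Kripke node below a given model $A$. The new node has a domain $D$ with a
map $\pi:D\to A$, and an element of $D$ should be determined by its image in $A$
together with the members that it has at the new node. This asks for bijections
\begin{equation}\label{eq:fibre}
\pi^{-1}(a)\;\cong\;P\bigl(\pi^{-1}\{b:b\in a\}\bigr).
\end{equation}
Thus the fibres over $\emptyset$, $\{\emptyset\}$ and $\{\{\emptyset\}\}$ have
one, two and four elements. For a well-founded $A$ one simply continues by
recursion. But the universal set belongs to itself, and the fibre over it has to
be as large as the power set of all of $D$. So the equations have to be solved
\emph{inside} $\NF$, where Cantor's theorem does not forbid this. There,
however, the recursion is not stratified.

Our approach has a parallel in Frey's analysis~\cite{frey} of the tripos-to-topos
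construction of Hyland, Johnstone and Pitts~\cite{hjp}. Frey studies maps of
triposes which preserve only finite meets, and separates the construction into
two steps. The first produces a category whose objects are sets with a
truth-valued equality and whose morphisms are represented by actual functions.
On this category, meet preserving maps act strictly. The second step passes to
the \emph{coarse} objects, and all power objects are already coarse.

Like the first step, our treatment of equality forms no quotients and
hence does not disturb types. Working on this level, we compute the fibres of
the comparison maps which measure how far a meet preserving map is from
preserving power objects; \eqref{eq:fibre} is the simplest case. We arrange that
every fibre either belongs to a small well-founded part, or is as large as the
universe. The former are handled by an automorphism of the cumulative hierarchy,
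the latter by the Cantor--Bernstein theorem.

\subsection{Overview of the article}

Section~\ref{sec:unfold} solves the equations~\eqref{eq:fibre} over an arbitrary
countable graph.

In Section~\ref{sec:slash} we apply this to the graph of provable membership
between closed terms, and prove Theorem~\ref{thm:A}.

Adding nodes below a classical model can never make $\neg\EM$ true. In
Section~\ref{sec:omega} we therefore introduce a space in which non-classical
points are dense, and describe power objects over it.

Section~\ref{sec:model} shows that for a large class of objects over this space
the power object depends only on a small part of the object. This gives a fixed
point of the power object operation, and Theorem~\ref{thm:B}.

\subsection{Conventions, preliminaries}\label{sec:conv}

\noindent\textbf{Working in $\NF$}

Reasoning in $\NF$ is classical, and our reference for it is~\cite{forster}. We
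write $V$ for the universal set and $P(X)$ for the power set, so that $P(V)=V$.
Since $\NF$ proves infinity~\cite{specker}, we have the set $\N$ of natural
numbers and an ordered pair $\tup{x,y}$ of the same type as $x$ and $y$. A
\emph{function} is always a set of pairs, so $f(x)$ has the same type as $x$.
Induction and recursion are available for stratified conditions. Parameters may
be given different types at different occurrences.

\medskip
\noindent\textbf{Small objects}

$\NFC$ is $\NF$ with Rosser's axiom of counting~\cite{rosser}, which we use in
the equivalent form that $n\mapsto\{n\}$ is a function $i$ on $\N$. The same
then holds on $P(\N)$. We call natural numbers and sets of natural numbers
\emph{small}. For small $c$, the term $i^{-1}(\{c\})$ denotes $c$ and has a type
one higher. Consequently, \emph{in $\NFC$ the occurrences of small variables and
of terms with small values can be typed freely}. When reasoning in $\NFC$, we
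understand `stratified' in this extended sense.

\medskip
\noindent\textbf{Cantor--Bernstein in families}

From injections $f:X\to Y$ and $g:Y\to X$, the usual proof of the
Cantor--Bernstein theorem produces, in $\NF$, a bijection $h$ such that for each
$x$ we have $h(x)=f(x)$ or $g(h(x))=x$. If $f$ and $g$ commute with maps to an
index set, then so does $h$. Hence the theorem applies to families of sets
without any use of choice.

\medskip
\noindent\textbf{Natural numbers in $\iNF$}

We use the Frege numbers, with $0=\{\emptyset\}$ and
$u^+=\{x\cup\{y\}:x\in u,\,y\notin x\}$. Following~\cite{beeson}, we call $z$
\emph{inductive} if
\[
\forall u\,(u=0\to u\in z)\;\wedge\;
\forall u\,v\,(u\in z\wedge v=u^+\wedge\exists w\,w\in v\to v\in z),
\]
and $\Nat(n)$ says that $n$ belongs to every inductive set. Markov's principle
says that if membership of natural numbers in a set $x$ is decidable, and it is
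not the case that $x$ contains no natural number, then $x$ contains one. No
axiom of infinity is assumed for $\iNF$.

\medskip
\noindent\textbf{Consistency assumptions}

An \emph{$\omega$-model} of $\NF$ is a model all of whose natural numbers are
standard. It satisfies $\NFC$. We write $\NF^+$ for $\NFC$ together with
countable choice and the statement that $P(\N)$ can be well-ordered.

Holmes and Wilshaw~\cite{hw} prove that $\NF$ is consistent. In their concluding
discussion they explain how larger values of the parameters of their
construction give $\omega$-models, and choice for families up to any prescribed
size. This yields the hypotheses of Theorems~\ref{thm:A} and~\ref{thm:B}. Since
these refinements are treated more briefly there than the main theorem, we have
kept them visible as hypotheses. We use nothing about the construction itself.

\section{Unfoldings}\label{sec:unfold}

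Throughout this section we work in $\NFC$.

\subsection{Cumulative hierarchies}

Iterating the power set is not a stratified operation. The standard substitute,
which goes back to Hinnion~\cite{hinnion}, is to work with relations that look
like membership. We include the version that we need.

\begin{definition}
Let $\theta$ be a well-ordering of a subset of $\N$. A \emph{hierarchy of height
$\theta$} is a set $U$ with an extensional well-founded relation $\varepsilon$,
whose rank function takes values in $\theta$, such that for each
$\alpha\in\theta$ every set of elements of rank less than $\alpha$ is the
\emph{extension} $\{w:w\eps u\}$ of some $u\in U$.
\end{definition}

So a hierarchy is a copy of $V_\theta$. When we apply the next lemma, the height
will be at least $\omega+\omega$, and we identify small objects and sets of
small objects with their copies in $U$.

\begin{lemma}\label{lem:hier}
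\begin{enumerate}
\item For each $\theta$ there is a hierarchy $U$ of height $\theta$, unique up
to unique isomorphism.
\item There is a definable rank preserving automorphism $j$ of
$(U,\varepsilon)$ such that $ju$ may be used in stratified formulas as a term of
type one higher than $u$.
\item $j$ fixes small objects, sets of small objects, and every element that is
first order definable in $(U,\varepsilon)$ from these.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad 1.} By induction on ranks, a hierarchy embeds in exactly one way as an
initial part of any hierarchy of at least the same height, and the embedding is
onto if the heights agree.

Existence is a stratified statement, so we may use induction on the initial
segments of $\theta$. The empty set has height $0$. If $U$ has height $\alpha$,
we make $P(U)$ into a hierarchy of height $\alpha+1$ by letting $Z'\eps Z$ mean
that $Z'$ is the extension of an element of $Z$. At a limit, we take all pairs
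consisting of a hierarchy of smaller height and the singleton of one of its
elements, and identify those which correspond under the canonical embeddings.
The classes inherit a relation $\varepsilon$. A set of classes of bounded rank
pulls back to a subset of a single hierarchy, and is therefore an extension.
Both constructions raise types. The new rank function exists nevertheless, since
its values are small.

\ad{2} For the same reason, the set of singletons of elements of $U$ is again a
hierarchy of height $\theta$. Let $g$ be the isomorphism from it to $U$, and put
$ju=g(\{u\})$.

\ad{3} An ordinal of $U$ is determined by its rank, so it is fixed. By
extensionality, an automorphism fixes $u$ if it fixes all $w\eps u$. The last
claim holds for any automorphism.
\end{proof}

The operation $j$ need not be a function, but the image and the preimage of a
set under $j$ are sets.

\subsection{Unfolding a graph}

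\begin{definition}
Let $A\subseteq\N$ and $E\subseteq A\times A$. An \emph{unfolding} of $(A,E)$ is
a set $D$ with functions $\pi:D\to A$ and $e:D\to P(D)$ such that, for each
$a\in A$, the function $e$ restricts to a bijection
\[
\pi^{-1}(a)\longrightarrow P(D_a),\qquad\text{where}\quad
D_a=\{y\in D:\pi(y)\rE a\}.
\]
\end{definition}

\begin{theorem}\label{thm:unfold}
Every such graph $(A,E)$ has an unfolding.
\end{theorem}

\begin{proof}
Let $A_0$ be the well-founded part of the graph, and $A_1=A\setminus A_0$. Every
predecessor of an element of $A_0$ is in $A_0$. Every $a\in A_1$ has a
predecessor in $A_1$, and we let $a^-$ be the least one.

Inside a hierarchy $U$, and with the pairs and power sets of $U$, define by
recursion on $a\in A_0$
\[
F_a=P\bigl(\{(b,w):b\rE a,\;w\in F_b\}\bigr).
\]
The rank grows by a finite amount at each step and $A_0$ is countable, so we can
choose the height such that the whole family is an element of $U$. Each $F_a$ is
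definable from small objects, and hence $j$ permutes its members. Put
\[
D=\{\tup{a,u}:a\in A_0,\;u\eps F_a\}\;\cup\;(A_1\times V),
\]
and let $\pi$ be the first projection.

For $a\in A_0$ we define
\[
e\tup{a,u}=\{\tup{b,w}:(b,jw)\eps u\}.
\]
Here $u$ has the type of $jw$, which is also the type of the set on the right,
and $b$ is small. So this defines a function. It is injective on $\pi^{-1}(a)$
and has values in $P(D_a)$, because $j$ permutes the members of each $F_b$. It
is onto $P(D_a)$, because for $Z\subseteq D_a$ the set
$\{(b,jw):\tup{b,w}\in Z\}$ is the extension of a member of $F_a$.

For $A_1$, consider the set $Q=\{\tup{a,Z}:a\in A_1,\;Z\subseteq D_a\}$. It is a
subset of $A_1\times V$. In the other direction we have the injection
\[
A_1\times V\to Q,\qquad\tup{a,v}\mapsto\tup{a,\{a^-\}\times v},
\]
which is a function since $a$ is small. Both maps commute with the projections
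to $A_1$. So there is a bijection $A_1\times V\to Q$ over $A_1$, and we take its
second component as the remaining part of $e$.
\end{proof}

\section{Gluing along provability}\label{sec:slash}

We now reason from outside. Fix an $\omega$-model $M$ of $\NF$, and a
consistent, recursively enumerable theory $T\supseteq\iNF$ in the language of
set theory. Provability in $T$ is a map from sentences to classical truth values
which preserves finite meets. The first two parts of Theorem~\ref{thm:A} say
that, for suitable $T$, it preserves disjunction and existential quantification
as well.

\subsection{The glued model}

An \emph{abstract} is an expression $\{y:\psi\}$, where $\psi$ is stratified and
has no free variable other than $y$. We add the abstracts to $T$ as defined
constants. If $\varphi(y,\vec x)$ is stratified and $\vec a$ are abstracts, then
$\{y:\varphi(y,\vec a)\}$ is provably equal to an abstract, since the definition
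of each $a_i$ can be shifted to the required type.

From each class of provably equal abstracts we pick the one with least G\"odel
number. Let $A$ be the set of these, and let $b\rE a$ mean $T\vdash b\in a$.
This graph is arithmetical, so it belongs to $M$. Let $(D,\pi,e)$ be an
unfolding of it in $M$. For a sentence $\varphi$ with parameters from $D$, let
$\varphi^\pi$ be the result of applying $\pi$ to the parameters.

\begin{definition}
The relation $\Vdash\varphi$, for sentences with parameters from $D$, is given
by the following clauses.
\[
\begin{array}{lcl}
\Vdash x=y&\text{iff}&x=y\\
\Vdash y\in x&\text{iff}&M\models y\in e(x)\\
\Vdash\bot&&\text{never}\\
\Vdash\varphi\wedge\psi&\text{iff}&{\Vdash\varphi}\text{ and }{\Vdash\psi}\\
\Vdash\varphi\vee\psi&\text{iff}&{\Vdash\varphi}\text{ or }{\Vdash\psi}\\
\Vdash\exists x\,\varphi(x)&\text{iff}&{\Vdash\varphi(d)}\text{ for some }d\in D\\
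\Vdash\varphi\to\psi&\text{iff}&T\vdash(\varphi\to\psi)^\pi,\text{ and }
{\Vdash\varphi}\text{ implies }{\Vdash\psi}\\
\Vdash\forall x\,\varphi(x)&\text{iff}&T\vdash(\forall x\,\varphi)^\pi,
\text{ and }{\Vdash\varphi(d)}\text{ for all }d\in D
\end{array}
\]
In this case we say that $\varphi$ is \emph{forced}.
\end{definition}

\begin{lemma}\label{lem:slash}
\begin{enumerate}
\item If $\Vdash\varphi$, then $T\vdash\varphi^\pi$. Moreover,
$\Vdash\neg\varphi$ if and only if $T\vdash\neg\varphi^\pi$.
\item The forced sentences are closed under intuitionistic consequence.
\item The axioms of $\iNF$ are forced.
\item If $\Vdash\Nat(n)$, then $T\vdash\pi(n)=\overline k$ for some numeral
$\overline k$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad 1.} The first claim follows by induction on $\varphi$; for membership,
note that $y\in e(x)$ implies $\pi(y)\rE\pi(x)$. The second follows from the
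first and the consistency of $T$.

\ad{2} One shows, by induction on derivations in a Hilbert system, that all
instances of a logically derivable formula are forced. Without the provability
conditions, the clauses are those of classical truth in a nonempty structure.
Each provability condition that arises concerns a logical consequence of
sentences which are already known to be forced, and therefore holds by~1.
Closure under modus ponens is immediate.

\ad{3} The provability conditions for the outer quantifiers and implications
hold because $T$ contains $\iNF$.

Suppose that $\Vdash\forall z\,(z\in x\leftrightarrow z\in y)$. Then
$e(x)=e(y)$. By~1 and extensionality in $T$, also $\pi(x)=\pi(y)$. Since $e$ is
injective on fibres, $x=y$.

Now let $\varphi(y,\vec x)$ be stratified, and let $\vec d$ be parameters. We
write out the condition $\Vdash\varphi(y,\vec d)$ as a formula over $M$, keeping
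the types of the variables. Its atomic parts have the forms $u\in D$, $u=v$,
$u\in e(v)$ and $R(\pi(u_1),\dots,\pi(u_k))$, where $R$ is a recursively
enumerable relation on $\N$. The first three respect the types, and the last
imposes no constraint since the values of $\pi$ are small. Hence
\[
Z=\{y\in D:{\Vdash\varphi(y,\vec d)}\}
\]
is a set of $M$. Let $a\in A$ be provably equal to
$\{y:\varphi(y,\pi\vec d)\}$. By~1 we have $Z\subseteq D_a$, so there is $x$
with $\pi(x)=a$ and $e(x)=Z$. Then
$\Vdash\forall y\,(y\in x\leftrightarrow\varphi(y,\vec d))$.

\ad{4} Let $z\in D$ be the element over the abstract $V$ for which $e(z)$
consists of those $y$ such that $\pi(y)$ is provably equal to a numeral. It is
forced that $z$ is inductive. Indeed, the provability conditions hold because
everything provably belongs to $V$. If $u=0$ is forced, then $u\in e(z)$ by~1.
If $u\in z$ and $v=u^+$ are forced, then $v\in e(z)$, again by~1. Hence
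$\Vdash n\in z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\emph{Ad 1--3.} By Lemma~\ref{lem:slash}, all axioms of $T$ are forced, and
therefore all its theorems. A forced disjunction has a forced disjunct, which is
provable. If $\exists x\,\varphi(x)$ is forced, then so is some $\varphi(d)$,
and $T\vdash\varphi(\pi(d))$. If $\Nat(d)$ is forced too, then $\pi(d)$ is
provably a numeral.

\ad{4} $\NF$ does not prove $\Con(\NF)$, by G\"odel's theorem, and it does not
prove the negation, since $M$ is an $\omega$-model. So the first claim follows
from~1.

For Markov's principle we use Lemma~\ref{lem:slash} with the classical theory
$T=\NF+\neg\Con(\NF)$. Let $x\in D$ lie over the abstract which defines the set
of codes of proofs of a contradiction in $\NF$; such an $x$ exists since no
fibre of $\pi$ is empty. For every numeral,
$T\vdash\overline k\notin\pi(x)$. So $\Vdash\Nat(n)$ implies
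$\Vdash n\notin x$, by parts~1 and~4 of the lemma. It follows that membership of
natural numbers in $x$ is forced to be decidable, and that
$\exists n\,(\Nat(n)\wedge n\in x)$ is not forced. Its double negation is
forced, because $T$ proves it.

\ad{5} We follow Smory\'nski's method~\cite{smo}. A formula which is not
intuitionistically valid fails at the root of a Kripke model on a finite tree.
By duplicating branches, we may assume that each node other than a leaf has at
least two immediate successors. For each leaf $l$, introduce a letter $q_l$
which holds at the nodes $k\not\leq l$. The conjunction of the $q_l$ with
$k\not\leq l$ holds exactly at the nodes $\geq k$. Thus every upward closed set
is definable from the $q_l$, and our formula has a substitution instance
$\varphi$ in these letters which fails at the root.

By Rosser's theorem, there are stratified sentences $\chi_l$ which are
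separately consistent with $\NF$ and pairwise incompatible over it. We read
$q_l$ as $\neg\chi_l$. Let $\Gamma$ be the set of subformulas of $\varphi$, and
let $\Gamma_k$ consist of those which hold at $k$. We claim that
\begin{equation}\label{eq:dejongh}
\iNF+\Gamma_k\;\nvdash\;\textstyle\bigvee(\Gamma\setminus\Gamma_k)
\end{equation}
for all $k$, which at the root gives $\iNF\nvdash\varphi$.

For a leaf $k$, any model of $\NF+\chi_k$ proves the claim. Otherwise, assume it
for the immediate successors $k_i$ of $k$, and let
$T=\iNF+\bigcap_i\Gamma_{k_i}$. Then $T$ is consistent, and a member of $\Gamma$
is provable in $T$ exactly when it holds at all $k_i$. By induction on
$\gamma\in\Gamma$ it follows that $\Vdash\gamma$ exactly when $\gamma$ holds at
$k$. For the letters this is Lemma~\ref{lem:slash}.1, and for the connectives
the clauses for $\Vdash$ are the Kripke clauses. Now \eqref{eq:dejongh} follows
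from parts~2 and~3 of the lemma.\qed

\subsection{Gluing and related constructions in the literature}

The clauses for $\Vdash$ are Aczel's version~\cite{aczel} of Kleene's slash.
Splitting each term into copies indexed by sets of other split terms is due to
Friedman~\cite{friedman} and Myhill~\cite{myhill}, and \v{S}\v{c}edrov and
Scott~\cite{ss} identified this with Freyd's gluing construction. In those
settings the split terms are built by recursion on types or ranks. What is new
here is Theorem~\ref{thm:unfold}, which supplies them when no such recursion is
possible. The preservation of stratification under $y\in x\mapsto y\in e(x)$ is
familiar from permutation models~\cite{forster}.

\section{$\Omega$-sets}\label{sec:omega}

From now on we work in $\NF^+$, except in Lemma~\ref{lem:sound}.

\subsection{The space}

Let $B$ be the complete Boolean algebra of regular open subsets of Cantor space.
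We code its elements by the sets of basic open sets that they contain, so that
they are small and $B$ is well-orderable. Let $S=\N$ enumerate the nonempty
basic open sets, and choose for each $s\in S$ an ultrafilter $\mathcal U_s$ on
$B$ containing the $s$-th one. We define monotone maps
\begin{align*}
\sigma&:B\to P(S),&\sigma b&=\{s:b\in\mathcal U_s\},\\
\rho&:P(S)\to B,&\rho W&=\textstyle\bigvee\{b:\sigma b\subseteq W\},
\end{align*}
and glue along both of them, by putting
\[
\Omega=\{W\subseteq S:W\subseteq\sigma\rho W\}.
\]
This is an instance of Nj{\aa}stad's $\alpha$-topology~\cite{njastad}. We call
$N\subseteq S$ \emph{negligible} if $\rho(S\setminus N)=1$, and use `almost all'
accordingly.

Each $\mathcal U_s$ contains one basic open set of each length. Hence:
\begin{equation}\label{eq:incomplete}
\text{for each $s$ there are $b_0\geq b_1\geq\cdots$ with $s\in\sigma b_n$ for
all $n$, and }\textstyle\bigwedge_nb_n=0.
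\end{equation}

\begin{lemma}\label{lem:space}
\begin{enumerate}
\item $\sigma$ is an injective Boolean homomorphism, $\rho$ preserves finite
meets, and $\rho\sigma b=b$.
\item The negligible sets form an ideal containing the finite sets. We have
$b\leq\rho W$ if and only if $\sigma b\setminus W$ is negligible. In particular,
changing $W$ on a negligible set does not change $\rho W$.
\item $\Omega$ is a topology on $S$. It contains $\sigma b\setminus N$ for
negligible $N$. The interior of $W$ is $W^\circ=W\cap\sigma\rho W$, and
$\rho W^\circ=\rho W$.
\item The restriction $\rho:\Omega\to B$ preserves arbitrary joins.
\item There is a function $\gamma:2^S\to2^S$ such that $\gamma f$ agrees with
$f$ almost everywhere, and $(\gamma f)(s)=(\gamma g)(s)$ whenever
$s\in\sigma\rho\{f=g\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad 1.} Every nonzero $b$ contains a basic open set, so
$\sigma b\neq\emptyset$. This gives injectivity, and with it $\rho\sigma b=b$.
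Preservation of meets follows from distributivity in $B$.

\ad{2} The negligible sets form an ideal by~1, and singletons are negligible
by~\eqref{eq:incomplete}. If $b\leq\rho W$, then
$\rho(W\cup\sigma\neg b)\geq b\vee\neg b=1$. Conversely, if
$N=\sigma b\setminus W$ is negligible, then
$\rho W\geq\rho(\sigma b\setminus N)=b$.

\ad{3} $\Omega$ is closed under finite intersections by~1, and under unions by
monotonicity. We have just seen that $\rho(\sigma b\setminus N)=b$. Finally,
$\rho(W\cap\sigma\rho W)=\rho W$ by~1. So $W\cap\sigma\rho W$ is open, and it
contains every open subset of $W$.

\ad{4} For open sets $W_i$ we have
$\bigcup_iW_i\subseteq\sigma\bigvee_i\rho W_i$. Now apply $\rho$.

\ad{5} This is the prediction strategy of Hardin and Taylor~\cite{ht}. For fixed
$s$, the condition $s\in\sigma\rho\{f=g\}$ is an equivalence relation on $2^S$.
Well-order $2^S$, and let $(\gamma f)(s)$ be the value at $s$ of the least
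function equivalent to $f$.

Given $f$ and $b\neq0$, let $g$ be least with $b\wedge\rho\{f=g\}\neq0$. There
is a nonzero $b'\leq b$ with $\sigma b'\subseteq\{f=g\}$. At any
$s\in\sigma b'$, the function $g$ is equivalent to $f$, and every equivalent
$g'$ satisfies $b\wedge\rho\{f=g'\}\neq0$. So $(\gamma f)(s)=g(s)=f(s)$. As $b$
was arbitrary, $\rho\{\gamma f=f\}=1$.
\end{proof}

\subsection{Power objects}

\begin{definition}
\begin{itemize}
\item An \emph{$\Omega$-set} is a set $Y$ with a function
$[\,\cdot=\cdot\,]:Y\times Y\to\Omega$ such that, for each $s$, the condition
$s\in[y=y']$ defines an equivalence relation $y=_sy'$.

We put $|y=y'|=\rho[y=y']$. The condition $s\in\sigma|y=y'|$ defines a coarser
equivalence relation $y\approx_sy'$.
\item A \emph{predicate} on $Y$ is a function $p:Y\to\Omega$ whose \emph{stalks}
$p_s=\{y:s\in p(y)\}$ are closed under $=_s$. The \emph{power object} $\PP Y$ is
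the set of all predicates, with
\[
[p=q]=\{s:p_s=q_s\}^\circ.
\]
\item A \emph{$B$-predicate} on $Y$ is a function $\alpha:Y\to B$ with
$\alpha(y)\wedge|y=y'|\leq\alpha(y')$. We put
\[
\alpha_s=\{y:s\in\sigma\alpha(y)\},\qquad
\|\alpha=\alpha'\|=\textstyle\bigwedge_y(\alpha(y)\Leftrightarrow\alpha'(y)).
\]
Each predicate $p$ gives a $B$-predicate $\bar p=\rho\circ p$.
\item An \emph{isomorphism} from $Y$ to $Y'$ is a function
$\Psi:Y\times Y'\to\Omega$ such that each relation $s\in\Psi(y,y')$ respects
$=_s$ and is a one-to-one correspondence between $=_s$-classes.
\item A nonempty $Y$ \emph{has mixing} if for any countable family of pairwise
disjoint $b_i\in B$ and elements $y_i\in Y$ there is $y$ with
$b_i\leq|y=y_i|$ for all $i$.
\end{itemize}
\end{definition}

Concerning types, the objects $p,p_s,\alpha,\alpha_s$ all lie one type above the
elements of $Y$. Points and truth values are small.

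The next lemma describes the fibres of the comparison between $=_s$ and
$\approx_s$ on a power object. It is the counterpart of~\eqref{eq:fibre}.

\begin{lemma}\label{lem:power}
Let $Y$ be an $\Omega$-set, and $p,q\in\PP Y$.
\begin{enumerate}
\item $p=_sq$ if and only if $p\approx_sq$ and $p_s=q_s$.
\item $|p=q|\leq\|\bar p=\bar q\|$. If $s\in\sigma\|\alpha=\alpha'\|$, then
$\alpha_s=\alpha'_s$. In particular, $p\approx_sq$ implies $\bar p_s=\bar q_s$.
\item $p_s\subseteq\bar p_s$. Every subset of $\bar p_s$ which is closed under
$=_s$ is the stalk at $s$ of a predicate $p'$ with $|p=p'|=1$.
\item $\PP Y$ has mixing.
\item If $Y$ has mixing, then every $B$-predicate on $Y$ attains its supremum.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad 1.} This is the formula for the interior.

\ad{2} Apply $\rho$ to $[p=q]\cap p(y)=[p=q]\cap q(y)$. The second claim holds
since $\sigma$ is a Boolean homomorphism.

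\ad{3} The inclusion holds since each $p(y)$ is open. Given such a subset,
replace the stalk at $s$ by it and keep the other stalks. The new value at $y$
differs from $p(y)$ at most at $s$, and is contained in $\sigma\rho\,p(y)$, so
it is open.

\ad{4} The predicate $y\mapsto\bigcup_i(\sigma b_i\cap p_i(y))$ has the same
stalks as $p_i$ on $\sigma b_i$.

\ad{5} Choose a maximal disjoint family of basic open sets $b_i$, each of which
lies below some value of $\alpha$. Its join is the supremum of $\alpha$. By
countable choice pick $y_i$ with $b_i\leq\alpha(y_i)$, and mix.
\end{proof}

\begin{lemma}\label{lem:sound}
Suppose that some model $M$ of $\NF^+$ contains a nonempty $\Omega$-set $X$ with
an isomorphism $\Psi$ from $X$ to $\PP X$. Then $\iNF+\neg\EM$ is consistent.
\end{lemma}

\begin{proof}
We first turn $\Psi$ into a function $e:X\to\PP X$ of $M$, by the formula
\[
e(x)(y)=\textstyle\bigcup_p\bigl(\Psi(x,p)\cap p(y)\bigr).
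\]
This is the argument by which power objects are shown to be coarse
in~\cite[Section~4.2]{frey}. The formula is stratified, with $x$ and $p$ one
type above $y$. On the open set $\Psi(x,p)$, the predicates $e(x)$ and $p$ have
the same stalks. Since $\Psi$ is an isomorphism, it follows that
$\Psi(x,p)=[e(x)=p]$. Hence
\begin{equation}\label{eq:e}
[x=x']=[e(x)=e(x')],\qquad\textstyle\bigcup_x[e(x)=p]=S\quad\text{for all }p.
\end{equation}

Seen from outside, the open sets of $M$ are a basis of a topology on the points
of $S$. We use the topological semantics of intuitionistic logic in this space,
with domain $X$, with the given equality, and with $[y\in x]=e(x)(y)$. This
assigns values to all formulas, stratified or not. The equality axioms and
extensionality hold by the first equation of~\eqref{eq:e}.

The condition $s\in[\varphi]$ can be written out as a formula over $M$, where
the clauses for $\to$ and $\forall$ quantify over basic neighbourhoods. Only
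small variables are added in this way, and $s\in e(x)(y)$ puts $x$ one type
above $y$. So for stratified $\varphi$, the assignment $y\mapsto[\varphi(y)]$ is
a predicate in $M$. Comprehension follows from the second equation
of~\eqref{eq:e}.

Finally, fix $s$. Let $p$ be constant with value $S\setminus\{s\}$, and choose
$x$ with $s\in[e(x)=p]$. On this neighbourhood of $s$, the value of
$\exists y\;y\in x$ agrees with $S\setminus\{s\}$, and that of its negation
agrees with $\{s\}^\circ=\emptyset$. Thus $s\notin[\EM]$. As $s$ was arbitrary,
$\neg\EM$ holds everywhere.
\end{proof}

\subsection{Filtrations}

We now isolate the part of an $\Omega$-set which will play the role of the
well-founded part of a graph.

\begin{definition}
\begin{itemize}
\item A \emph{filtration} of an $\Omega$-set $Y$ is an increasing sequence of
predicates $h_n$ with values in the image of $\sigma$, such that $h_0$ is
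constantly $\emptyset$.
\item An element $y$ is \emph{low at $s$} if $s\in h_n(y)$ for some $n$, and
\emph{high at $s$} otherwise.
\item For a $B$-predicate $\alpha$ we put
$\|\alpha\subseteq h_n\|=\bigwedge_y(\alpha(y)\Rightarrow\bar h_n(y))$. We call
$\alpha$ \emph{high at $s$} if $s\notin\sigma\|\alpha\subseteq h_n\|$ for all
$n$.
\item A \emph{low isomorphism} between filtered $\Omega$-sets is defined like an
isomorphism, except that at each $s$ it relates just the elements that are low
at $s$, and matches the stalks of $h_n$ for every $n$. We write $Y\sim Y'$ if
there is one.
\end{itemize}
\end{definition}

Since $h_n(y)=\sigma\bar h_n(y)$, being high at $s$ depends only on the
$\approx_s$-class. If $Y$ is filtered, then we filter $\PP Y$ by
$h_0(p)=\emptyset$ and
\begin{equation}\label{eq:filt}
h_{n+1}(p)=\{s:p_s\subseteq(h_n)_s\}^\circ=\sigma\|\bar p\subseteq h_n\|.
\end{equation}
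The second equation holds because, for open $W$, the inclusion
$W\cap p(y)\subseteq\sigma\bar h_n(y)$ is equivalent to
$\rho W\wedge\bar p(y)\leq\bar h_n(y)$. Thus $p$ is high at $s$ exactly when
$\bar p$ is.

\begin{lemma}\label{lem:low}
\begin{enumerate}
\item The relation $\sim$ is an equivalence relation, and $Y\sim Y'$ implies
$\PP Y\sim\PP Y'$.
\item There is a filtered $\Omega$-set $H$ with $H\sim\PP H$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad 1.} Low isomorphisms are inverted and composed as relations. Given one,
say $L$, send $p\in\PP Y$ to its direct image
$L_*p:y'\mapsto\bigcup_y(p(y)\cap L(y,y'))$. Direct images are computed
stalkwise. Hence $[p=q]\subseteq[L_*p=L_*q]$ and $h_n(p)\subseteq h_n(L_*p)$,
and on the open set $h_n(p)$ the direct image along the inverse of $L$ gives
back $p$. The same holds in the other direction. Therefore
$\tup{p,p'}\mapsto[L_*p=p']\cap\bigcup_nh_n(p)$ is a low isomorphism.

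\ad{2} Inside a hierarchy $U$ of height $\omega\cdot3$, form the finite levels
of the usual Heyting-valued universe~\cite{grayson}. So $H_0=\emptyset$, the set
$H_{n+1}$ consists of the partial functions from $H_n$ to $\Omega$, and on
$H=\bigcup_nH_n$ we have the recursively defined values $[x=y]$ and $[y\in x]$.
Put $h_n(x)=\bigcup_{t\in H_n}[x=t]$. As usual,
\begin{gather*}
[x=x']=[\forall y\,(y\in x\leftrightarrow y\in x')],\\
h_{n+1}(x)=[\forall y\,(y\in x\to h_n(y))].
\end{gather*}
By induction and the computation in~\eqref{eq:filt}, the values of $h_n$ lie in
the image of $\sigma$.

All of this is definable in $U$ from $\Omega$. By Lemma~\ref{lem:hier}, $j$
permutes each $H_n$ and preserves the values of equality and of the $h_n$. Hence
\[
e(x)(y)=[jy\in x]
\]
defines a predicate $e(x)$. Since $x$ is one type above $y$, this gives a
function $e:H\to\PP H$. By the two displayed equations, $e$ preserves the values
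of equality and of the $h_n$.

Every element of $H$ is low everywhere. Conversely, let $s\in h_{n+1}(p)$. The
assignment $ju\mapsto p(u)$, for $u\in H_n$, is a function, and so is
represented by some $x\in H_{n+1}$. Then $e(x)(y)=p(y)\cap h_n(y)$ for all $y$,
and therefore $e(x)=_sp$. So $\tup{x,p}\mapsto[e(x)=p]$ is a low isomorphism.
\end{proof}

\section{The fixed point construction}\label{sec:model}

It remains to extend a low isomorphism to an isomorphism. We will use the
Cantor--Bernstein theorem twice, first on the fibres at each point, and then in
$B$-valued logic. The predictor $\gamma$ makes the two results fit together.

\subsection{Rich $\Omega$-sets}

\begin{definition}\label{def:rich}
A filtered $\Omega$-set $Y$ is \emph{rich} if it has mixing and is equipped with
the following data.
\begin{itemize}
\item A \emph{high family}: a function $v\mapsto y_v$ from $V$ to $Y$ such that
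$h_n(y_v)=\emptyset$ for all $n$, and $[y_v=y_w]=\emptyset$ for $v\neq w$.
\item \emph{Labels}: a partial function $\tup{s,y}\mapsto\ell_s(y)$ from
$S\times Y$ to $V$ such that
\begin{itemize}
\item[(a)] the domain and the values of $\ell_s$ are invariant under $=_s$,
\item[(b)] for each $y$, the set of $s$ at which $\ell_s(y)$ is defined is
negligible,
\item[(c)] if $y$ is high at $s$ and $v\in V$, then $\ell_s(y')=v$ for some
$y'\approx_sy$.
\end{itemize}
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:rich}
\begin{enumerate}
\item If a filtered $\Omega$-set $Y$ has a high family, then so has $\PP Y$.
\item There is a rich $Y$ with $Y\sim H$.
\item If $Y$ is rich and the $B$-predicate $\alpha$ is high at $s$, then every
$v\in V$ is the label $\ell_s(y)$ of some $y\in\alpha_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad 1.} The function $v\mapsto v^*=(\{0\}\times v)\cup\{\tup{1,0}\}$ is
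injective and has nonempty values. Let $p_v(y)=\bigcup_{u\in v^*}[y=y_u]$. This
predicate has the type of $v$. Its value at $y_u$ is $S$ for $u\in v^*$, and
$\emptyset$ otherwise. So the $p_v$ have pairwise different stalks at every
point, and each stalk contains a high element.

\ad{2} Let $H+V$ be the disjoint union, where each element of $V$ is nowhere low
and nowhere equal to another element. Then $H+V\sim H$. Hence $Y_0=\PP(H+V)$
satisfies $Y_0\sim\PP H\sim H$. It has mixing and a high family.

Form $Y$ by adding to $Y_0$ a new copy $\tup{y,s,v}$ of $y$ whenever $y$ is high
at $s$ and $v\in V$. This copy has the label $v$ at $s$, and no other labels are
defined. A copy inherits the values $h_n(y)$. The value of equality between two
elements of $Y$ is that between the underlying elements of $Y_0$, minus the at
most two points at which their labels differ. Nothing has changed at points
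where an element is low, and $|\cdot=\cdot|$ is inherited from $Y_0$. So $Y$ is
rich and $Y\sim Y_0$.

\ad{3} The elements
$u_n=\neg\|\alpha\subseteq h_n\|=\bigvee_y(\alpha(y)\wedge\neg\bar h_n(y))$
decrease, and $s\in\sigma u_n$ for all $n$. By Lemma~\ref{lem:power}.5 and
countable choice, there are $x_n\in Y$ at which these suprema are attained. Take
$b_n$ as in~\eqref{eq:incomplete}, and put $d_n=u_n\wedge b_n$. Since the $d_n$
decrease to $0$,
\[
d_n=\textstyle\bigvee_{m\geq n}(d_m\wedge\neg d_{m+1}).
\]
Mixing the $x_m$ along the elements $d_m\wedge\neg d_{m+1}$ gives $x$ with
$d_n\leq\alpha(x)\wedge\neg\bar h_n(x)$ for all $n$. So $x$ belongs to
$\alpha_s$ and is high at $s$. Now apply~(c), noting that $\alpha_s$ is closed
under $\approx_s$.
\end{proof}

Part~3 is an overspill principle, and it is the reason why the finite levels of
the cumulative hierarchy suffice. A set which contains elements of unbounded
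finite rank also contains, at the point $s$, an element of no finite rank.

\subsection{Coordinates}

Let $Y$ be rich. Consider the pairs $\tup{s,Z}$ such that $Z=\alpha_s$ for some
$\alpha$ which is high at $s$. For such a pair, let $C(s,Z)$ be the set of
subsets of $Z$ which are closed under $=_s$. By Lemma~\ref{lem:rich}.3, the
function
\[
V\to C(s,Z),\qquad v\mapsto Z\setminus\{y:\ell_s(y)\text{ is defined and
belongs to }v\}
\]
is injective. Here $v$ is a set of labels, and has the same type as $Z$.
Composing with a fixed bijection $2\times V\to V$ gives an injection
$k_{s,Z}:2\times V\to C(s,Z)$.

The complement of $k_{s,Z}[\{0\}\times V]$ in $C(s,Z)$ is a subset of $V$, and
$\{1\}\times V$ injects into it. By Cantor--Bernstein for the family indexed by
the pairs $\tup{s,Z}$, we obtain bijections
\[
\kappa_{s,Z}:2\times V\to C(s,Z)\qquad\text{which agree with $k_{s,Z}$ on
}\{0\}\times V.
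\]

\begin{definition}
For $p\in\PP Y$ and $s\in S$ we put
\[
\tup{\beta_s(p),z_s(p)}=
\begin{cases}
\kappa_{s,\bar p_s}^{-1}(p_s)&\text{if $p$ is high at $s$,}\\
\tup{0,\emptyset}&\text{otherwise.}
\end{cases}
\]
Let $\beta(p)\in2^S$ be the function $s\mapsto\beta_s(p)$. The \emph{coordinate}
of $p$ at $s$ is
\[
c_s(p)=\tup{\delta_s(p),z_s(p)},\qquad\text{where}\quad
\delta_s(p)=\beta_s(p)+(\gamma\beta(p))(s)\pmod 2.
\]
\end{definition}

All of these are functions of $s$ and $p$, since $p_s$, $\bar p_s$ and $z_s(p)$
have the type of $p$, and the remaining data are small.

\begin{lemma}\label{lem:coord}
\begin{enumerate}
\item $\beta_s$, $z_s$ and $c_s$ are invariant under $=_s$.
\item For each $p$, we have $\delta_s(p)=0$ for almost all $s$.
\item If $p$ is high at $s$, then $c_s$ is a one-to-one correspondence between
the $=_s$-classes in the $\approx_s$-class of $p$ and the elements of
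$2\times V$.
\item $\PP Y$ is rich.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad 1.} For $\beta_s$ and $z_s$ this follows from parts~1 and~2 of
Lemma~\ref{lem:power}. Consequently $\beta(p)$ and $\beta(q)$ agree on $[p=q]$,
and by Lemma~\ref{lem:space}.5,
\begin{equation}\label{eq:pred}
p\approx_sq\quad\text{implies}\quad(\gamma\beta(p))(s)=(\gamma\beta(q))(s).
\end{equation}
This gives the claim for $c_s$.

\ad{2} This is the other half of Lemma~\ref{lem:space}.5.

\ad{3} All $q\approx_sp$ are high at $s$ and satisfy $\bar q_s=\bar p_s$. By
parts~1 and~3 of Lemma~\ref{lem:power}, their $=_s$-classes correspond to the
elements of $C(s,\bar p_s)$. So the claim holds for $\tup{\beta_s,z_s}$ in place
of $c_s$. By~\eqref{eq:pred}, the two differ by a fixed permutation of
$2\times V$.

\ad{4} We have already obtained mixing and a high family. Give $p$ the label $v$
at $s$ if $p$ is high at $s$ and $c_s(p)=\tup{1,v}$. Conditions (a), (b) and~(c)
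follow from 1, 2 and~3, respectively.
\end{proof}

\subsection{The comparison theorem}

For $p\in\PP Y$ put $\eta(p)=\bigwedge_n\neg\bar h_n(p)$. This is the Boolean
value of being outside the filtration. If $s\in\sigma\eta(p)$, then $p$ is high
at $s$.

\begin{lemma}\label{lem:embed}
If $Y$ and $Y'$ are rich, then there is a function $m:\PP Y\to\PP Y'$ such that
for all $p$ and $q$:
\begin{enumerate}
\item $\eta(mp)=1$, and $z_s(mp)=z_s(p)$ for all $s$;
\item $|p=q|\leq|mp=mq|$;
\item $\eta(p)\wedge|mp=mq|\leq|p=q|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We store $\bar p$ and $\beta(p)$ in the $B$-predicate of $mp$, and the $z_s(p)$
in its stalks. Define $w_p:V\to B$ by
\begin{gather*}
w_p\tup{0,y}=\bar p(y)\quad(y\in Y),\qquad
w_p\tup{1,g}=\rho\{\beta(p)=g\}\quad(g\in2^S),\\
w_p\tup{2,0}=1,
\end{gather*}
and by $0$ elsewhere. With the high family $(y'_v)$ of $Y'$, put
\[
\alpha^p(y')=\textstyle\bigvee_v\bigl(w_p(v)\wedge|y'=y'_v|\bigr).
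\]
This is a $B$-predicate on $Y'$, of the same type as $p$, and
$\alpha^p(y'_v)=w_p(v)$. It follows that $\|\alpha^p\subseteq h_n\|=0$ for all
$n$, and that
\begin{equation}\label{eq:store}
\|\alpha^p=\alpha^q\|
=\textstyle\bigwedge_v\bigl(w_p(v)\Leftrightarrow w_q(v)\bigr)
=\|\bar p=\bar q\|\wedge\rho\{\beta(p)=\beta(q)\}.
\end{equation}
As $\alpha^p$ is high at every point, we can prescribe the stalks
\[
(mp)_s=k_{s,\alpha^p_s}\tup{0,z_s(p)}.
\]
For fixed $y'$, the set of $s$ with $y'\in(mp)_s$ arises from
$\sigma\alpha^p(y')$ by removing some points at which $y'$ has a label. By~(b)
these form a negligible set. So $mp$ is a predicate, and
$\overline{mp}=\alpha^p$.

\ad{1} The first claim follows from~\eqref{eq:filt}. The second holds since
$\kappa$ agrees with $k$ on $\{0\}\times V$.

\ad{2} By~\eqref{eq:store}, Lemma~\ref{lem:power}.2 and
Lemma~\ref{lem:coord}.1, we have $|p=q|\leq\|\alpha^p=\alpha^q\|$. So at every
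$s\in[p=q]$ we have $\alpha^p_s=\alpha^q_s$ and $z_s(p)=z_s(q)$, and hence
$(mp)_s=(mq)_s$.

\ad{3} Let $b=\eta(p)\wedge|mp=mq|$. By Lemma~\ref{lem:power}.2, $b$ lies below
the value~\eqref{eq:store}. Hence at every $s\in\sigma b$, both $p$ and $q$ are
high and $\bar p_s=\bar q_s$, and at almost all of these points
$\beta_s(p)=\beta_s(q)$. Moreover, $z_s(p)=z_s(q)$ on $[mp=mq]$ by~1, and this
set contains almost all points of $\sigma b$. Applying $\kappa$, we find that
$p_s=q_s$ for almost all $s\in\sigma b$. This means $b\leq|p=q|$.
\end{proof}

\begin{theorem}\label{thm:compare}
If $Y$ and $Y'$ are rich and $Y\sim Y'$, then $\PP Y$ and $\PP Y'$ are
isomorphic.
\end{theorem}

\begin{proof}
We first construct a $B$-valued bijection. Regard $\PP Y$ and $\PP Y'$ as
$B$-valued sets with equality $|\cdot=\cdot|$, and let $G$ and $G'$ be their
subsets given by $\eta$. Lemma~\ref{lem:embed}, applied in both directions,
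gives $B$-valued injections $m:G\to G'$ and $m':G'\to G$. The proof of the
Cantor--Bernstein theorem is valid in $B$-valued logic: one uses $m$ on
$\bigcup_n(m'm)^n[G\setminus m'G']$, and the inverse of $m'$ elsewhere. This
only involves $B$-predicates on $\PP Y$ and $\PP Y'$, defined by a stratified
recursion. We obtain a relation $F:\PP Y\times\PP Y'\to B$ which is a $B$-valued
bijection from $G$ to $G'$, with $F(p,p')\leq|mp=p'|\vee|p=m'p'|$. By
Lemmas~\ref{lem:embed}.1 and~\ref{lem:coord}.1,
\begin{equation}\label{eq:F}
F(p,p')\;\leq\;\eta(p)\wedge\eta(p')\wedge\rho\{s:z_s(p)=z_s(p')\}.
\end{equation}

Let $L$ be a low isomorphism from $\PP Y$ to $\PP Y'$, which exists by
Lemma~\ref{lem:low}.1. Since $\rho:\Omega\to B$ preserves finite meets and all
joins, $\rho L$ is a $B$-valued bijection between the complements of $G$ and
$G'$. Therefore
\[
\Phi=F\vee\rho L
\]
is a $B$-valued bijection from $\PP Y$ to $\PP Y'$, and it matches the
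$B$-predicates $\bar h_n$ on the two sides. By parts~4 and~5 of
Lemma~\ref{lem:power}, each $p$ has a partner $p'$ with $\Phi(p,p')=1$, and
conversely. So for each $s$, the relation $s\in\sigma\Phi(p,p')$ is a one-to-one
correspondence between $\approx_s$-classes, and it preserves and reflects being
high at $s$.

Now define
\begin{align*}
\Psi(p,p')=L(p,p')\cup\{s\in\sigma\Phi(p,p'):{}&p\text{ is high at }s\\
&\text{and }c_s(p)=c_s(p')\}.
\end{align*}
At each $s$, this is a one-to-one correspondence between $=_s$-classes. For the
low classes this is the assumption on $L$. For the high classes it follows from
the previous paragraph and Lemma~\ref{lem:coord}.3.

It remains to see that $\Psi(p,p')$ is open. Clearly it is contained in
$\sigma\Phi(p,p')$, so it suffices to show that $\rho\Psi(p,p')\geq\Phi(p,p')$.
We have $\rho\Psi(p,p')\geq\rho L(p,p')$. By~\eqref{eq:F} and
Lemma~\ref{lem:coord}.2, at almost all $s\in\sigma F(p,p')$ the predicate $p$ is
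high, $z_s(p)=z_s(p')$, and $\delta_s(p)=0=\delta_s(p')$. These points belong to
$\Psi(p,p')$, and so $\rho\Psi(p,p')\geq F(p,p')$ as well.
\end{proof}

\subsection{Summary, proof of Theorem~\ref{thm:B}}

Let $Y$ be rich with $Y\sim H$, as in Lemma~\ref{lem:rich}.2. Then $X=\PP Y$ is
rich by Lemma~\ref{lem:coord}.4, and Lemma~\ref{lem:low} gives
\[
X=\PP Y\;\sim\;\PP H\;\sim\;H\;\sim\;Y.
\]
By Theorem~\ref{thm:compare}, $\PP X$ is isomorphic to $\PP Y=X$. Hence
$\iNF+\neg\EM$ is consistent, by Lemma~\ref{lem:sound}.

The G\"odel--Gentzen translation of extensionality is
\[
\forall x\,y\,\bigl(\forall z\,(\neg\neg\,z\in x\leftrightarrow\neg\neg\,z\in y)
\to\neg\neg\,x=y\bigr).
\]
Apply it to $V$ and to the set of all sets that are inhabited or empty. The
premise is provable, and the conclusion implies $\neg\neg\EM$. So the
translation is not a theorem of $\iNF$.\qed

\section{Epilogue: Conclusion and remaining questions}

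The two theorems can be combined. Since $\neg\EM$ is a negated sentence,
$\iNF+\neg\EM$ is a consistent set theory with a universal set and full
extensionality, which has the existence property and contradicts classical
logic.

Theorem~\ref{thm:A} answers Beeson's question about instances of excluded middle
with an explicit stratified sentence. It also shows that Markov's principle,
which holds in $\NF$, is independent of $\iNF$. Theorem~\ref{thm:B} answers the
question about double negation interpretations for the standard translation. It
does not exclude interpretations which change the meaning of membership or
equality.

We have not decided whether $\iNF$ is consistent with Church's thesis, which is
also asked in~\cite{beeson}. One would like to replace $\Omega$ by the tripos of
Kleene realizability. Our proof of Theorem~\ref{thm:compare}, however, uses that
$\Omega$ is glued from just two Boolean algebras, on each of which the
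Cantor--Bernstein theorem is available. We do not know a substitute for this in
the case of realizability.

\begin{thebibliography}{99}

\bibitem{aczel} P.~Aczel. Saturated intuitionistic theories. In
\emph{Contributions to Mathematical Logic}, North-Holland, 1968.

\bibitem{beeson} M.~Beeson. Finite sets, mappings, cardinals, and arithmetic in
intuitionistic New Foundations. \emph{Z. Math. Logik Grundlagen Math.} 72
(2026), 247--320. arXiv:2104.00506.

\bibitem{dz} D.~Dzierzgowski. Models of intuitionistic TT and NF.
\emph{J. Symbolic Logic} 60 (1995), 640--653.

\bibitem{forster} T.~Forster. \emph{Set Theory with a Universal Set}. Second
edition, Oxford University Press, 1995.

\bibitem{notes} T.~Forster. Notes on constructive NF. Manuscript, October 2025.

\bibitem{frey} J.~Frey. A 2-categorical analysis of the tripos-to-topos
construction. arXiv:1104.2776, 2011.

\bibitem{friedman} H.~Friedman. Some applications of Kleene's methods for
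intuitionistic systems. In \emph{Cambridge Summer School in Mathematical Logic},
Lecture Notes in Mathematics 337, Springer, 1973.

\bibitem{grayson} R.~J.~Grayson. Heyting-valued models for intuitionistic set
theory. In \emph{Applications of Sheaves}, Lecture Notes in Mathematics 753,
Springer, 1979.

\bibitem{ht} C.~S.~Hardin and A.~D.~Taylor. Limit-like predictability for
discontinuous functions. \emph{Proc. Amer. Math. Soc.} 137 (2009), 3123--3128.

\bibitem{hinnion} R.~Hinnion. \emph{Sur la th\'eorie des ensembles de Quine}.
PhD thesis, Universit\'e Libre de Bruxelles, 1975.

\bibitem{hw} M.~R.~Holmes and S.~Wilshaw. NF is consistent. arXiv:1503.01406.

\bibitem{hjp} J.~M.~E.~Hyland, P.~T.~Johnstone and A.~M.~Pitts. Tripos theory.
\emph{Math. Proc. Cambridge Philos. Soc.} 88 (1980), 205--232.

\bibitem{myhill} J.~Myhill. Some properties of intuitionistic Zermelo--Frankel
set theory. In \emph{Cambridge Summer School in Mathematical Logic}, Lecture
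Notes in Mathematics 337, Springer, 1973.

\bibitem{njastad} O.~Nj{\aa}stad. On some classes of nearly open sets.
\emph{Pacific J. Math.} 15 (1965), 961--970.

\bibitem{quine} W.~V.~Quine. New foundations for mathematical logic.
\emph{Amer. Math. Monthly} 44 (1937), 70--80.

\bibitem{rosser} J.~B.~Rosser. \emph{Logic for Mathematicians}. McGraw-Hill,
1953.

\bibitem{ss} A.~\v{S}\v{c}edrov and P.~J.~Scott. A note on the Friedman slash
and Freyd covers. In \emph{The L.~E.~J.~Brouwer Centenary Symposium},
North-Holland, 1982.

\bibitem{smo} C.~Smory\'nski. Applications of Kripke models. In A.~S.~Troelstra
(ed.), \emph{Metamathematical Investigation of Intuitionistic Arithmetic and
Analysis}, Lecture Notes in Mathematics 344, Springer, 1973.

\bibitem{specker} E.~Specker. The axiom of choice in Quine's New Foundations for
Mathematical Logic. \emph{Proc. Nat. Acad. Sci. USA} 39 (1953), 972--975.

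\end{thebibliography}
\end{document}
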